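\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exple}[thm]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\GP}{{\Gamma_{sh}^{\PP}}}
\newcommand{\GD}{{\Gamma_{sh}^{\PP^!}}}
\newcommand{\GLie}{{\Gamma_{sh}^{Lie}}}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Functor homology over shuffle categories as Leibniz homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

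\begin{abstract}
We prove that functor homology over the category associated to a binary quadratic shuffle operad is computed by a Leibniz complex exactly when the operad is Koszul. For the Lie operad, we obtain the homology of all Leibniz algebras with coefficients in all co-representations. For the other Koszul operads, we give a necessary and sufficient condition for this functor homology to be the operadic homology of the corresponding Leibniz-type algebras.

\medskip\noindent
\textit{Mathematics Subject Classification: 17A32, 17B55, 18G15, 18M70}

\noindent
\textit{Keywords}: Functor homology, shuffle operads, Koszul duality, Leibniz algebras
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Several homology theories of algebras are Tor groups in a category of functors. Pirashvili and Richter established this for $\Gamma$-homology \cite{PR00} and for Hochschild and cyclic homology \cite{PR02}, and Livernet and Richter did so for $E_n$-homology \cite{LR}. In \cite{HV}, Hoffbeck and Vespa attach a linear category $\GP$ to a shuffle operad $\PP$. Their main theorem is an isomorphism
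$$H^{Leib}_*(T)\simeq \Tor_*^{\GLie}(t,T)$$
for left $\GLie$-modules $T$, where $t$ is the ground ring placed on the object $[0]$. Taking for $T$ a Loday functor, they obtain the Leibniz homology of a Lie algebra with coefficients in a module.

This result involves one operad, one right module and, among Leibniz algebras, only the Lie algebras. We ask the following question: what does functor homology over $\GP$ compute when these three restrictions are lifted?

Our first theorem lifts the first two. We work over a commutative ring $\kk$, with operads and dual operads whose components are projective. To a right $\GP$-module $G$ we associate an explicit complex $G^\sharp$ of left $\GD$-modules. Its pointwise tensor product with a left $\GP$-module is a complex of $\GLie$-modules.

\begin{mainthm}\label{A}
A binary quadratic shuffle operad $\PP$ is Koszul if and only if
$$\Tor_*^{\GP}(G,T)\simeq H^{Leib}_*(G^\sharp\otimes T)$$
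for every right module $G$ with $\kk$-flat values and every left module $T$.
\end{mainthm}

For $\PP=Lie$ and $G=t$, the complex $G^\sharp$ is the constant functor $\kk$, and we recover the theorem of \cite{HV}. The second theorem lifts the third restriction without enlarging the category. We write $t_r$ for the right module $\kk$ placed on $[r]$, and $S(s,r)$ for the Stirling numbers of the second kind.

\begin{mainthm}\label{B}
Every Leibniz algebra $A$ and every co-representation $M$ of $A$ define a left $\GLie$-module $\LL(A,M)$, and
$$HL_*(A,M)\simeq \Tor_*^{\GLie}(t,\LL(A,M)).$$
If $M$ is a right $A$-module and $\kk$ is a field, then for all $r\geq 0$
$$\Tor_{*-r}^{\GLie}(t_r,\LL(A,M))\simeq\bigoplus_{s\geq r}\Big(HL_*(A,M)\otimes HL_{>0}(A,\kk)^{\otimes s}\Big)^{\oplus S(s,r)}.$$
\end{mainthm}

At the level of chain complexes, the second formula holds over any ring.

\bigskip

Leibniz algebras appear here because they are exactly the algebras over the shuffle operad $Lie$. In the same way, any symmetric operad $\PP$ has \emph{Leibniz $\PP$-algebras}, governed by a symmetric operad $U\PP$. Theorem \ref{B} suggests that, for every Koszul operad $\PP$, functor homology over $\GP$ should be operadic homology over $U\PP$. This is false, and the third theorem gives the correct statement. We denote by $Zinb$ the Koszul dual of the Leibniz operad.

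\begin{mainthm}\label{C}
Let $\PP$ be a connected symmetric operad over a field of characteristic zero.
\begin{enumerate}
\item For every Leibniz $\PP$-algebra $A$, $\Tor_*^{\GP}(t,\LL(A))$ is the operadic homology of $A$ over an explicit dg operad $\widetilde U\PP$ such that $H_0(\widetilde U\PP)=U\PP$.
\item For $\PP$ binary quadratic and Koszul, one can replace $\widetilde U\PP$ by $U\PP$ in (1) if and only if the aritywise tensor product $\PP^!\otimes Zinb$ is Koszul.
\item The latter condition holds if the associative algebra $\bigoplus_n\PP^!(n+1)$, whose product is composition in the last input, is Koszul. It fails if $\PP^!(3)\neq\PP^!(2)\circ_2\PP^!(2)$.
\end{enumerate}
\end{mainthm}

The expected statement is therefore true for pre-Lie algebras, post-Lie algebras and compatible Lie brackets. It is false for commutative, associative and Poisson algebras.

\bigskip

The proof in \cite{HV} relies on a basis of the Lie operad. To prove Theorem \ref{A} we use a presentation of $\GP$ instead. The signs $(-1)^j$ of the Leibniz differential turn out to put the presentations of $\GP$ and $\GD$ in quadratic duality. The same presentation gives Theorem \ref{B}: the Jacobi relations involving the base point fall into three types, which are the three axioms of a co-representation. The main point in Theorem \ref{C} is a weight on planar trees, which reduces the bar construction of $\PP^!\otimes Zinb$ to bar constructions of an associative algebra.

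\bigskip

Besides \cite{HV}, the closest earlier results are the following. Fresse \cite{F} interprets operadic homology as functor homology over categories attached to symmetric operads. For Leibniz algebras this leads to a category built on the Leibniz operad, which is larger than $\GLie$. Ginzburg and Kapranov \cite{GK} show that a symmetric operad is Koszul if and only if its category of operators is Koszul; see also Powell \cite{Po}. Proposition \ref{vanishing} is the shuffle counterpart of their result, and its case $\PP=Lie$ is announced without proof in \cite{HV}. The passage from there to Theorem \ref{A} follows Priddy's method \cite{Pr}. The formula for $t_r$ adapts Loday's K\"unneth formula \cite{L96} and Oudom's description of coproducts of Zinbiel algebras \cite{O}. The arity three condition in Theorem \ref{C} is of the kind used by Vallette \cite{V08} to compare Manin and Hadamard products. Proposition \ref{sufficient} extends a theorem of Dotsenko and Khoroshkin on operads built from commutative algebras \cite[Section 5.2]{DK13}.

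\bigskip

Section 1 fixes definitions. Section 2 gives the presentation of $\GP$ and the functors derived from it. Sections 3, 4 and 5 prove Theorems \ref{A}, \ref{B} and \ref{C} respectively.

\bigskip
\textbf{Notations}:
\begin{itemize}
\item $\kk$ is a commutative ring and $V^*$ is the dual of a $\kk$-module $V$;
\item $[n]$ is the ordered set $\{0<1<\dots<n\}$;
\item a shuffle surjection $\alpha:[n]\to[r]$ is a surjection such that $\min\alpha^{-1}(i)$ increases with $i$;
\item trees are rooted, their leaves are labelled, and their vertices have at least two inputs; a top vertex is one whose inputs are all leaves;
\item an order on the leaves of a tree \emph{induces} an order on the inputs of each vertex, by comparing the smallest leaves above these inputs;
\item operads other than endomorphism operads are connected: $\PP(0)=0$ and $\PP(1)=\kk$.
\end{itemize}

\section{Recollections on operads, functor homology and Leibniz algebras}

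\subsection{Shuffle operads}
We refer to \cite{DK10,LV}. A shuffle operad has a component $\PP(J)$ for each finite ordered set $J$, and compositions along trees with ordered leaves. Every symmetric operad has an underlying shuffle operad, which we denote by the same letter.

The bar construction $B\PP(J)$ is spanned by the trees with leaves $J$ and vertices labelled by $\PP$. Each vertex has degree one, and the differential contracts internal edges. A symmetric operad and its underlying shuffle operad give the same complex. We call $\PP$ \emph{Koszul} if, for all $n$, the homology of $B\PP(n)$ lies in the top degree $n-1$. Thus our Koszul operads are binary and quadratic. The operads $Lie$, $Com$ and $Ass$ are Koszul over every ring \cite{F04}.

Let $E$ be a finitely generated projective module, and let $F(E)$ be the free shuffle operad on $E$ placed in arity two. The module $F(E)(3)$ is the sum of three copies of $E\otimes E$, spanned by
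$$\lambda(e,f)=e(f(1,2),3),\quad \mu(e,f)=e(f(1,3),2),\quad \nu(e,f)=e(1,f(2,3)).$$
We pair $F(E^*)(3)$ with $F(E)(3)$ copy by copy, with the signs $+,-,-$.

\begin{defi}
By a quadratic operad we mean an operad $\PP=F(E)/(R)$, with $R\subset F(E)(3)$, such that all components of $\PP$ and of its dual $\PP^!=F(E^*)/(R^\perp)$ are projective.
\end{defi}

The projectivity condition is empty over a field. It implies that $R$ is a direct summand. For symmetric operads, $\PP^!$ is the usual Koszul dual. The operad $Lie$ corresponds to $E=\kk$ and $R=\kk(\lambda-\mu-\nu)$, and its dual $Com$ to the relations $\lambda=\mu=\nu$.

\subsection{Functor homology}
Following \cite{HV}, the linear category $\GP$ has objects $[n]$, $n\geq0$, and
$$\GP([n],[r])=\bigoplus_{\alpha}\PP(\alpha^{-1}(0))\otimes\dots\otimes\PP(\alpha^{-1}(r)),$$
where $\alpha$ runs over the shuffle surjections $[n]\to[r]$. Its composition is induced by that of $\PP$. Left and right modules are the covariant and contravariant linear functors to $\kk$-modules. We write $t_n$ (resp. $s_n$) for the right (resp. left) module with value $\kk$ on $[n]$ and $0$ elsewhere, and we put $t=t_0$.

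For a right module $G$ and a left module $T$, the normalized bar complex $N(G,T)$ has in degree $p$ the sum, over $n_0<\dots<n_p$, of the modules
$$G([n_0])\otimes\GP([n_1],[n_0])\otimes\dots\otimes\GP([n_p],[n_{p-1}])\otimes T([n_p]).$$
Its differential is the alternating sum of the faces $\partial_0,\dots,\partial_p$, which compose adjacent factors. If $\PP$ has projective components and $G$ has flat values, the bar resolution of $G$ is flat, so $N(G,T)$ computes $\Tor^{\GP}_*(G,T)$.

\subsection{Leibniz algebras}
We follow \cite{LP}. A Leibniz algebra is a module $A$ with a bracket such that $[x,[y,z]]=[[x,y],z]-[[x,z],y]$. A co-representation of $A$ is a module $M$ with two actions $[m,x]$ and $[x,m]$ such that
\begin{align}
[[x,y],m]&=[x,[y,m]]-[y,[x,m]],\tag{M1}\\
[m,[x,y]]&=[[y,m],x]-[y,[m,x]],\tag{M2}\\
[m,[x,y]]&=[[y,m],x]+[[m,x],y].\tag{M3}
\end{align}
A right $A$-module is a co-representation in which $[x,m]=-[m,x]$. Examples are $A$ acting on itself on the right, and the modules over a Lie algebra.

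For $0\leq i<j\leq n$, let $d_{i,j}:M\otimes A^{\otimes n}\to M\otimes A^{\otimes n-1}$ be the map which deletes $a_j$ from $m\otimes a_1\otimes\dots\otimes a_n$ and replaces
\begin{equation}\label{faces}
\begin{cases}
a_i \text{ by } [a_i,a_j] & \text{if } i\geq1,\\
m \text{ by } [m,a_1] & \text{if } i=0,\ j=1,\\
m \text{ by } -[a_j,m] & \text{if } i=0,\ j\geq2.
\end{cases}
\end{equation}
The homology $HL_*(A,M)$ is that of the complex $CL_n(A,M)=M\otimes A^{\otimes n}$, with differential $d=\sum_{i<j}(-1)^jd_{i,j}$. This is the differential of \cite{LP} multiplied by $-1$.

\section{Functors associated to a quadratic operad}

In this section, $\PP=F(E)/(R)$ is a quadratic operad.

\subsection{Presentation of the category}
For $0\leq i<j\leq n$ and $e\in E$, let $d_{i,j}(e):[n]\to[n-1]$ be the morphism whose only nontrivial fibre is $\{i,j\}$, labelled by $e$.

\begin{lm}\label{presentation}
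The category $\GP$ is presented by the generators $d_{i,j}(e)$, linear in $e$, and the following relations.
\begin{enumerate}
\item[(C)] For disjoint pairs $\{i<j\}$ and $\{p<q\}$ with $j<q$,
$$d_{i,j}(e)\,d_{p,q}(f)=d_{p',q-1}(f)\,d_{i,j}(e),$$
where $p'=p$ if $p<j$, and $p'=p-1$ otherwise.
\item[(R)] For $i<j<l$, the elements of $R$ vanish under the substitution
\begin{gather*}
\lambda(e,f)\mapsto d_{i,l-1}(e)d_{i,j}(f),\qquad \mu(e,f)\mapsto d_{i,j}(e)d_{i,l}(f),\\
\nu(e,f)\mapsto d_{i,j}(e)d_{j,l}(f).
\end{gather*}
\end{enumerate}
\end{lm}

\begin{proof}
Suppose first that $R=0$. Then $\GP([n],[r])$ is the sum, over the forests of $r+1$ binary trees with leaves $[n]$, of tensor products of copies of $E$ indexed by the vertices. A word in the generators is such a labelled forest, together with a total order on its vertices in which each vertex comes after those above it. Any two such orders are connected by exchanges of consecutive incomparable vertices. These exchanges are the relations (C).

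In general, $\GP$ is the quotient of the previous category by the span of the forests having one ternary vertex, labelled by $R$, and all other vertices binary. Ordering the vertices of such a forest writes it as a relation (R) composed on both sides with generators.
\end{proof}

For $\PP=Lie$ we write $d_{i,j}$ for the generators, and (R) becomes
\begin{equation}\tag{J}
d_{i,j}d_{j,l}=d_{i,l-1}d_{i,j}-d_{i,j}d_{i,l}\qquad(i<j<l).
\end{equation}
By (C) and (J), the sum $d=\sum_{i<j}(-1)^jd_{i,j}$ has square zero. As in \cite{HV}, a left $\GLie$-module $T$ thus has a Leibniz complex $C^{Leib}_n(T)=T([n])$, whose homology is denoted by $H_*^{Leib}(T)$.

\subsection{Loday functor of a Leibniz algebra}

\begin{prop}\label{loday}
Let $A$ be a Leibniz algebra and $M$ a co-representation. The formulas \eqref{faces} define a left $\GLie$-module
$$\LL(A,M):[n]\mapsto M\otimes A^{\otimes n}.$$
Conversely, let $A$ and $M$ be nonzero vector spaces over a field, with arbitrary brackets. If \eqref{faces} defines a $\GLie$-module, then $A$ is a Leibniz algebra and $M$ is a co-representation.
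\end{prop}

\begin{proof}
We use Lemma \ref{presentation}. In (C), the two operations involve different tensor factors. We only have to see that an operation on a pair $\{0,j\}$ uses the same line of \eqref{faces} before and after the other operation. The other pair is contained in $\{1,\dots,n\}$, so the factor it deletes is not $a_1$. Hence $a_j$ is in position $1$ afterwards if and only if $j=1$, and (C) always holds.

In (J), put $x=a_j$ and $y=a_l$. For $i\geq1$, the relation is the Leibniz identity. For $i=0$, it is (M1) if $j\geq2$, it is (M2) if $j=1$ and $l\geq3$, and it is (M3) if $(j,l)=(1,2)$. In each case the identity is tensored with the remaining factors. All four cases occur for $n=3$, which gives the converse.
\end{proof}

For a Lie algebra and a module over it, $\LL(A,M)$ is the shuffle Loday functor of \cite{HV}.

\subsection{Modules over the dual category}
Let $\sum_a e^a\otimes e_a\in E^*\otimes E$ be the canonical element.

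\begin{lm}\label{tensor}
Let $S$ be a left $\GD$-module and $T$ a left $\GP$-module. Then $[n]\mapsto S([n])\otimes T([n])$ is a left $\GLie$-module $S\otimes T$, on which $d_{i,j}$ acts by $\sum_a d_{i,j}(e^a)\otimes d_{i,j}(e_a)$.
\end{lm}

\begin{proof}
The relations (C) hold term by term. The difference of the two sides of (J) acts, up to sign, through
$$\sum_{a,b}\big(\lambda(e^a,e^b)\otimes\lambda(e_a,e_b)-\mu(e^a,e^b)\otimes\mu(e_a,e_b)-\nu(e^a,e^b)\otimes\nu(e_a,e_b)\big).$$
This is the canonical element of the pairing between $F(E^*)(3)$ and $F(E)(3)$. Since $R$ is a direct summand, it lies in $R^\perp\otimes F(E)(3)+F(E^*)(3)\otimes R$, so it acts by zero.
\end{proof}

\begin{defi}
Let $I_r$ be the left $\GD$-module $\GD(-,[r])^*$. For a right $\GP$-module $G$, the complex $G^\sharp$ consists of the modules $G([r])\otimes I_r$, placed in degree $-r$, with differential
$$\delta(g\otimes\phi)=\sum_{0\leq i<j\leq r+1}\sum_a(-1)^j\,g\,d_{i,j}(e_a)\otimes\phi\big(d_{i,j}(e^a)\circ-\big).$$
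We denote by $H_*^{Leib}(G^\sharp\otimes T)$ the homology of the total complex
$$C^{Leib}(G^\sharp\otimes T)=\bigoplus_{r\leq n}G([r])\otimes I_r([n])\otimes T([n]).$$
The displayed summand has degree $n-r$, and the differential on it is $\delta+(-1)^{n-r}d$.
\end{defi}

The identity $\delta^2=0$ is checked in Lemma \ref{subcomplex}. Note that $t_r^\sharp$ is $I_r$ placed in degree $-r$.

\begin{exple}\label{Ir}
Let $\PP=Lie$. Then $I_r([n])$ has a basis $(\epsilon_\alpha)$ indexed by the shuffle surjections $\alpha:[n]\to[r]$. The generator $d_{i,j}$ kills $\epsilon_\alpha$ if $\alpha(i)\neq\alpha(j)$. Otherwise it deletes the entry $\alpha(j)$ from the sequence $\alpha$. In particular, $I_0$ is constant and $t^\sharp\otimes T=T$.
\end{exple}

\section{Functor homology as Leibniz homology}

The aim of this section is the following precise form of Theorem \ref{A}.

\begin{thm}\label{main}
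For a quadratic operad $\PP$, the following are equivalent.
\begin{enumerate}
\item The operad $\PP$ is Koszul.
\item For every right module $G$ with flat values and every left module $T$, there is a natural isomorphism $\Tor_*^{\GP}(G,T)\simeq H_*^{Leib}(G^\sharp\otimes T)$.
\item For every left module $T$, one has $\Tor_*^{\GP}(t,T)\simeq H_*^{Leib}(I_0\otimes T)$.
\end{enumerate}
\end{thm}

There are three steps. We embed $C^{Leib}(G^\sharp\otimes T)$ in the bar complex, we compute the Tor groups between the modules $t_r$ and $s_n$, and we pass to general modules by a filtration.

\subsection{The Leibniz complex inside the bar complex}
Put $V_n=\GP([n],[n-1])$. Let
$$K(n,r)\subset V_{r+1}\otimes\dots\otimes V_n$$
be the intersection of the kernels of the maps composing two adjacent factors, with $K(r,r)=\kk$. This is the module of cycles of $N(t_r,s_n)$ in its top degree $n-r$.

\begin{lm}\label{subcomplex}
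There are isomorphisms $I_r([n])\simeq K(n,r)$ which identify $C^{Leib}(G^\sharp\otimes T)$ with a subcomplex of $N(G,T)$.
\end{lm}

\begin{proof}
We pair the generators of $\GD$ with those of $\GP$ by
$$\langle d_{i,j}(\xi),d_{i,j}(e)\rangle=(-1)^j\xi(e),$$
generators with different indices being orthogonal. We pair words factor by factor.

A shuffle surjection $[n]\to[n-2]$ has either two fibres with two elements or one fibre with three elements. The words of length two, and the relations between them, split into orthogonal blocks indexed by these surjections. In a block of the first kind, the two words in (C) carry the opposite signs $(-1)^{j+q}$ and $(-1)^{j+q-1}$. So the relations (C) of the two categories are the annihilators of each other. In a block of the second kind, the three words in (R) carry the signs $(-1)^{j+l-1}(+,-,-)$. So the same holds for the relations (R), by the definition of $\PP^!$.

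By Lemma \ref{presentation}, $I_r([n])$ is the annihilator in $V_{r+1}\otimes\dots\otimes V_n$ of the relations of $\GD$. It is therefore $K(n,r)$. It is a direct summand, because $\GD([n],[r])$ is projective.

Let $x_\phi\in K(n,r)$ correspond to $\phi\in I_r([n])$. For $n>r$, expanding its last factor, or its first factor, gives
\begin{align*}
x_\phi&=\sum_{i<j}\sum_a(-1)^j\,x_{\phi(-\circ d_{i,j}(e^a))}\otimes d_{i,j}(e_a)\\
&=\sum_{i<j}\sum_a(-1)^j\,d_{i,j}(e_a)\otimes x_{\phi(d_{i,j}(e^a)\circ-)}.
\end{align*}
Hence, on $G([r])\otimes K(n,r)\otimes T([n])$, the last face $\partial_{n-r}$ is $d$ and the first face $\partial_0$ is $\delta$. The inner faces vanish by the definition of $K(n,r)$. Finally $\delta^2=0$, since the first two factors of $x_\phi$ compose to zero.
\end{proof}

\subsection{Vanishing outside the diagonal}
In the next lemma, $\PP$ is any shuffle operad with projective components. We consider the complex of labelled forests
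$$W(n,r)=\bigoplus_{\alpha}B\PP(\alpha^{-1}(0))\otimes\dots\otimes B\PP(\alpha^{-1}(r)),$$
where $\alpha$ runs over the shuffle surjections $[n]\to[r]$. We put
$$X_r=\bigoplus_m W(m,r)\otimes\GP(-,[m]).$$
The differential of $X_r$ is that of $W(m,r)$ plus the usual twisting term. This term removes a top vertex of the forest, regards its label as a morphism of $\GP$, and composes it with the second factor.

\begin{lm}\label{resolution}
The complex $X_r$ is a projective resolution of $t_r$. In particular, $\Tor_*^{\GP}(t_r,s_n)\simeq H_*(W(n,r))$.
\end{lm}

\begin{proof}
The complex $X_r([n])$ is the sum, over the shuffle surjections $\alpha:[n]\to[r]$, of the tensor products of the twisted composite products $(B\PP\circ_{sh}\PP)(\alpha^{-1}(i))$. It suffices to see that $(B\PP\circ_{sh}\PP)(J)$ is contractible for $|J|\geq2$. This is classical for symmetric operads \cite{F04,LV}, and we give the argument.

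The complex is spanned by labelled trees with leaves $J$ in which some top vertices are marked, namely those belonging to the factor $\PP$. We filter it by the total number of vertices. In the associated graded complex, the differential only marks an unmarked top vertex. The summand of a fixed tree is then a tensor product, in which each top vertex contributes the cone of an identity map. There is at least one top vertex, so this summand is acyclic. Hence $(B\PP\circ_{sh}\PP)(J)$ is a bounded acyclic complex of projective modules, and it is contractible.

The last assertion follows from $X_r\otimes_{\GP}s_n=W(n,r)$.
\end{proof}

We use twice the following fact: if a bounded complex of projective modules is exact below its top degree, then the inclusion of its top cycles is a homotopy equivalence. To see this, split the complex starting from the bottom.

\begin{prop}\label{vanishing}
If $\PP$ is Koszul, then $\Tor_p^{\GP}(t_r,s_n)=0$ for $p\neq n-r$, and the inclusion $K(n,r)\to N(t_r,s_n)$ is a homotopy equivalence.
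\end{prop}

\begin{proof}
Each $B\PP(J)$ is homotopy equivalent to a module placed in degree $|J|-1$. So the homology of $W(n,r)$ lies in degree $n-r$, and Lemma \ref{resolution} gives the first assertion. The second follows by applying the above fact to $N(t_r,s_n)$.
\end{proof}

\subsection{Filtration of the bar complex}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1). We filter $N(G,T)$ by $n_p-n_0$. The inner faces preserve this number and the two outer faces lower it. On the associated graded complexes, the inclusion of Lemma \ref{subcomplex} is the sum of the maps
$$G([r])\otimes K(n,r)\otimes T([n])\to G([r])\otimes N(t_r,s_n)\otimes T([n]).$$
These are homotopy equivalences by Proposition \ref{vanishing}. The filtrations are bounded below and exhaustive, so the inclusion is a quasi-isomorphism. This proves (2).

Statement (3) is the case $G=t$ of (2). Finally, assume (3) and take $T=s_n$. The complex $C^{Leib}(I_0\otimes s_n)$ lies in degree $n$. By Lemma \ref{resolution}, so does the homology of $W(n,0)=B\PP(n+1)$. This is (1).
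\end{proof}

\section{Homology of the Loday functor of a Leibniz algebra}

For a Leibniz algebra $A$, let $\overline{CL}(A)$ be the part of $CL(A,\kk)$ of positive degree. It is a direct summand, and it is the suspension of $CL(A,A)$. Theorem \ref{B} follows from the next result and the K\"unneth formula for complexes.

\begin{thm}\label{leibniz}
Let $A$ be a Leibniz algebra over a commutative ring.
\begin{enumerate}
\item For every co-representation $M$, there is a natural isomorphism
$$\Tor_*^{\GLie}(t,\LL(A,M))\simeq HL_*(A,M).$$
\item For every right $A$-module $M$ and every $r\geq0$, there is a natural isomorphism
$$\Tor_p^{\GLie}(t_r,\LL(A,M))\simeq\bigoplus_{s\geq r}H_{p+r}\big(CL(A,M)\otimes\overline{CL}(A)^{\otimes s}\big)^{\oplus S(s,r)}.$$
\end{enumerate}
\end{thm}

Part (1) follows from Proposition \ref{loday}, Example \ref{Ir} and Theorem \ref{main}, since $C^{Leib}(\LL(A,M))=CL(A,M)$. For part (2), we decompose the complex $C^{Leib}(I_r\otimes\LL(A,M))$ with the coproduct dual to Loday's cup product \cite{L95}.

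\subsection{Iterated coproducts}
Let $\g$ be a Leibniz algebra and $M$ a right $\g$-module. For a tensor $x_0\otimes\dots\otimes x_n$ in $M\otimes\g^{\otimes n}$ and $J\subset[n]$, we write $x_J$ for the subword indexed by $J$.

\begin{lm}\label{coproduct}
For $s\geq0$, the formula
$$\Delta^{s}(x_0\otimes\dots\otimes x_n)=\sum_\beta\pm\, x_{\beta^{-1}(0)}\otimes\dots\otimes x_{\beta^{-1}(s)}$$
defines a chain map $CL(\g,M)\to CL(\g,M)\otimes\overline{CL}(\g)^{\otimes s}$. Here $\beta$ runs over the shuffle surjections $[n]\to[s]$, and the sign is that of the permutation of the letters.
\end{lm}

\begin{proof}
Let $\Delta:CL(\g,M)\to CL(\g,M)\otimes CL(\g,\kk)$ be the signed sum over all ways of distributing $x_1,\dots,x_n$ between the two factors. For $x\in\g$, put $h_x(w)=(-1)^{|w|+1}w\otimes x$. Let $\theta_x$ be the right action of $x$, extended to words as a derivation. Separating the terms of $d$ which involve the last letter gives
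$$dh_x+h_xd=\theta_x.$$
We extend $h_x$ and $\theta_x$ to the target of $\Delta$ as graded derivations. The same identity holds there, and $\Delta$ commutes with $h_x$ and $\theta_x$. If $d\Delta w=\Delta dw$, then
$$d\Delta h_xw=\theta_x\Delta w-h_xd\Delta w=\Delta(\theta_xw-h_xdw)=\Delta dh_xw.$$
By induction on the degree, $\Delta$ is a chain map.

Projecting the second factor on $\overline{CL}(\g)$ gives $\Delta^1$. Taking $M=\g$ and suspending gives a chain map $\overline{CL}(\g)\to\overline{CL}(\g)^{\otimes2}$ which keeps the first letter in the first factor. Applying it repeatedly to the last factor of $\Delta^1$ gives $\Delta^s$.
\end{proof}

\subsection{Decomposition of the Leibniz complex}
We call a shuffle surjection $c:[s]\to[r]$ \emph{reduced} if $c(i)\neq c(i+1)$ for all $i$. There are $S(s,r)$ of them. Indeed, their last value is either new or one of $r$ allowed earlier values. This gives the recursion $S(s,r)=S(s-1,r-1)+rS(s-1,r)$, and the values for $s=0$ agree.

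\begin{proof}[Proof of Theorem \ref{leibniz} (2)]
Let $\g=A^{r+1}$ be the product algebra, with projections $\pi_0,\dots,\pi_r$. It acts on $M$ through $\pi_0$. By Example \ref{Ir}, $C^{Leib}(I_r\otimes\LL(A,M))$ is a subcomplex of $CL(\g,M)$: in the summand of $\epsilon_\alpha$, place $a_i$ in the factor $\alpha(i)$ of $\g$. The maps $(\pi_{c(0)}\otimes\dots\otimes\pi_{c(s)})\Delta^s$, for $c:[s]\to[r]$ reduced, thus define a chain map
$$\Phi:C^{Leib}(I_r\otimes\LL(A,M))\to\bigoplus_{s,c}CL(A,M)\otimes\overline{CL}(A)^{\otimes s}.$$
By Theorem \ref{main}, it suffices to show that $\Phi$ is bijective.

In degree $n$, both sides are finite sums of copies of $M\otimes A^{\otimes n}$. On the left they are indexed by the shuffle surjections $\alpha:[n]\to[r]$. On the right they are indexed by the tuples $(c;n_0,\dots,n_s)$, with $c$ reduced, $n_i\geq1$ and $\sum n_i=n+1$. These two index sets are in bijection. To $\alpha$ we associate the values and the lengths of its runs $R_0,R_1,\dots$, that is, of the maximal intervals on which it is constant.

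On the summand $\alpha$, the map $\Phi$ has one term for each factorization $\alpha=c\beta$ into shuffle surjections with $c$ reduced. Put $J_i=\beta^{-1}(i)$. This term is a signed permutation with values in the summand $(c;|J_0|,\dots,|J_s|)$. When the $J_i$ are the runs, it is the identity.

Suppose that $J_h=R_h$ for all $h<i$. Then $\min J_i=\min R_i$. If $R_i$ were not contained in $J_i$, the smallest element of $R_i\setminus J_i$ would be $\min J_{i+1}$, and we would have $c(i)=c(i+1)$. Hence $R_i\subset J_i$. So, for every term other than the identity, the sequence $(|J_0|,|J_1|,\dots)$ is lexicographically larger than $(|R_0|,|R_1|,\dots)$. The map $\Phi$ is therefore unitriangular.
\end{proof}

\begin{rem}
Over a field, no right $\GLie$-module $G$ gives Chevalley--Eilenberg homology. For an abelian Lie algebra $A$, the module $\LL(A,\kk)$ is $\bigoplus_n s_n\otimes A^{\otimes n}$. If $\Tor_2(G,\LL(A,\kk))$ vanishes when $\dim A=1$, it therefore vanishes for all abelian $A$. This is not true of $\Lambda^2A$.
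\end{rem}

\section{Comparison with operadic homology}

In this section, $\kk$ is a field of characteristic zero and $\PP$ is a symmetric operad. For an algebra $A$ over a dg operad $\OO$, we write $QH_*^{\OO}(A)$ for its operadic homology, the homology of its derived indecomposables. We use two results on a twisting morphism $\tau:\DD\to\OO$ from a connected dg cooperad to a connected dg operad \cite[Sections 6.6 and 11.3]{LV}.
\begin{enumerate}
\item[(T1)] The map $\Omega\DD\to\OO$ from the cobar construction is a quasi-isomorphism if and only if $\DD\circ_\tau\OO$ is acyclic in arities at least two.
\item[(T2)] In that case, $\DD\circ_\tau A$ is the complex of generators of a quasi-free resolution of $A$, so it computes $QH_*^\OO(A)$.
\end{enumerate}

\subsection{Leibniz algebras over an operad}

\begin{defi}
A Leibniz $\PP$-algebra is a vector space $A$ with a morphism of shuffle operads $\PP\to End_A$. Its Loday functor $\LL(A)$ is the left $\GP$-module $[n]\mapsto A^{\otimes n+1}$, on which a morphism acts by applying the label of each fibre to the corresponding factors.
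\end{defi}

Every $\PP$-algebra is a Leibniz $\PP$-algebra, and $\LL(A)$ is then the functor $\LL_{sh}^\PP(A,A)$ of \cite{HV}. For $\PP=Lie$ we obtain the Leibniz algebras. For $\PP=Com$ we obtain the permutative algebras, defined by $(xy)z=(xz)y=x(yz)$.

Let $Z(J)$ be the vector space spanned by the total orders on a finite set $J$. Passing from an order on the leaves of a tree to the induced orders at its vertices makes $Z$ a cooperad. In the dual operad, composition is given by
\begin{equation}\label{zinb}
(u_1\dots u_m)\circ_{u_i}(v_1\dots v_q)=\sum_w u_1\dots u_{i-1}v_1w,
\end{equation}
where $w$ runs over the shuffles of $v_2\dots v_q$ with $u_{i+1}\dots u_m$. This is the operad $Zinb$ of half-shuffle products \cite{L95}.

\begin{defi}
We put $\widetilde U\PP=\Omega(B\PP\otimes Z)$, where the tensor product is taken aritywise, and $U\PP=H_0(\widetilde U\PP)$.
\end{defi}

\begin{lm}\label{envelope}
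The $U\PP$-algebras are the Leibniz $\PP$-algebras.
\end{lm}

\begin{proof}
A $U\PP$-algebra structure on $A$ is a twisting morphism $\tau:B\PP\otimes Z\to End_A$. For degree reasons, $\tau$ is supported on the trees with one vertex. Since $Z(n)$ is the regular representation, such an equivariant map amounts to a family of maps $\PP(J)\to End_A(J)$, natural in the \emph{ordered} set $J$, for $|J|\geq2$. The twisting equation is a condition on the trees with two vertices and ordered leaves. It says that these maps preserve shuffle compositions.
\end{proof}

\begin{thm}\label{comparison}
For every Leibniz $\PP$-algebra $A$, there is a natural isomorphism
$$\Tor_*^{\GP}(t,\LL(A))\simeq QH_*^{\widetilde U\PP}(A).$$
If $\PP$ is quadratic and Koszul, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Tor_*^{\GP}(t,\LL(A))\simeq QH_*^{U\PP}(A)$ for every Leibniz $\PP$-algebra $A$.
\item[(ii)] The map $\widetilde U\PP\to U\PP$ is a quasi-isomorphism.
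\item[(iii)] The operad $\PP^!\otimes Zinb$ is Koszul.
\end{enumerate}
When they hold, $U\PP$ is Koszul with dual $\PP^!\otimes Zinb$.
\end{thm}

\begin{proof}
Put $\DD=B\PP\otimes Z$, and let $\tau:\DD\to U\PP$ be the canonical twisting morphism. Choosing the standard order on $[n]$ gives
$$\DD\circ_\tau A=\bigoplus_n B\PP([n])\otimes A^{\otimes n+1}.$$
The twisting term of the differential removes a top vertex, with inputs $J\subset[n]$, and applies its label. The standard order induces the standard order on $J$, and the order by minima on $[n]/J$. So this term is the action of the corresponding morphism of $\GP$. No further sign appears, as $Z$ and $A$ lie in degree zero. Hence $\DD\circ_\tau A=X_0\otimes_{\GP}\LL(A)$. The first assertion follows from Lemma \ref{resolution} and from (T2) for $\OO=\Omega\DD$.

By (T2) for $\OO=U\PP$, (ii) implies (i). Conversely, apply (i) to free algebras. We find that $(\DD\circ_\tau U\PP)(V)$ has no homology in positive degrees for any vector space $V$, so the same holds for $\DD\circ_\tau U\PP$. Its homology in degree zero vanishes in arities at least two, because the image of $\tau$ generates $U\PP$. So (ii) follows from (T1).

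As $\PP$ is Koszul, the top cycles of $B\PP$ form a quasi-isomorphic subcooperad $\mathcal K$, which is the linear dual of an operadic suspension of $\PP^!$. Filtering by the number of vertices shows that $\Omega(\mathcal K\otimes Z)\to\widetilde U\PP$ is a quasi-isomorphism. Up to a twist by the signature, $\Omega(\mathcal K\otimes Z)(n)$ is the dual of $B(\PP^!\otimes Zinb)(n)$, with the trees having $p$ vertices placed in degree $n-1-p$. This proves that (ii) and (iii) are equivalent. When they hold, it identifies $U\PP$ with the Koszul dual of $\PP^!\otimes Zinb$.
\end{proof}

\subsection{Koszulness of the product with the Zinbiel operad}
It remains to test condition (iii). For a symmetric operad $\QQ$, let $\mathsf A(\QQ)$ be the graded associative algebra which has $\QQ(n+1)$ in weight $n$, with product
$$p\cdot q=p\circ_{m}q\qquad\text{for }p\in\QQ(m).$$
This algebra is Koszul if the homology of its bar complex in weight $n$ lies in degree $n$, for all $n$.

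\begin{prop}\label{sufficient}
If the algebra $\mathsf A(\QQ)$ is Koszul, then so is the operad $\QQ\otimes Zinb$. If $\QQ\otimes Zinb$ is Koszul, then so is $\QQ$.
\end{prop}

\begin{proof}
A basis element of $Zinb$ at a vertex is an order on its inputs. So $B(\QQ\otimes Zinb)(n)$ is spanned by the \emph{planar} trees with $n$ labelled leaves and vertices labelled by $\QQ$. We define the weight $\omega$ of a planar tree recursively. A leaf has weight $1$. A tree whose root carries the subtrees $T_1,\dots,T_m$, in this order, has weight
$$\omega(T_1)+2\,\omega(T_2)+\dots+2^{m-1}\omega(T_m).$$
Raising the weight of a subtree raises the weight of the whole tree.

Consider a vertex carrying $T_1,\dots,T_m$, and suppose that the root of $T_i$ carries $S_1,\dots,S_q$, where $q\geq2$. In the weight of the subtree at this vertex, $\omega(T_j)$ has coefficient $2^{j-1}$ for $j\neq i$, and $\omega(S_a)$ has coefficient $2^{i+a-2}$. Contract the edge below $T_i$. By \eqref{zinb}, in every resulting term, $T_j$ is in position at least $j$ and $S_a$ is in position at least $i+a-1$. So the weight does not decrease. If $i<m$, the trees $S_2$ and $T_{i+1}$ cannot both be in position $i+1$, and the weight increases. If $i=m$, there is a single term. It has the same weight, and its new label is the product of the two labels in $\mathsf A(\QQ)$.

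The weight therefore defines a finite filtration of the complex. The associated graded differential only contracts the internal edges which are last inputs. Contracting all these edges in a tree gives a planar tree $\overline T$, and the graded complex is a direct sum indexed by the trees $\overline T$. To recover a tree from $\overline T$, one expands each vertex into a chain of vertices joined by last inputs. For a vertex with $m$ inputs, these labelled chains form the part of weight $m-1$ of the bar complex of $\mathsf A(\QQ)$. The summand of $\overline T$ is the tensor product of these complexes. Its homology lies in degree $\sum(m-1)=n-1$, which proves the first assertion.

Sending the generator of $Com(n)$ to the sum of all orders defines a morphism $Com\to Zinb$, and hence a chain map $B\QQ(n)\to B(\QQ\otimes Zinb)(n)$. We define a retraction as follows. Compose all the $Zinb$-labels of a tree, take the coefficient of a fixed order on the leaves, and multiply the underlying $\QQ$-labelled tree by this scalar. This is a chain map, since contracting an edge does not change the total composite. The second assertion follows.
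\end{proof}

\begin{prop}\label{necessary}
If $\QQ\otimes Zinb$ is Koszul, then $\QQ(3)$ is spanned by the composites $p\circ_2q$ with $p,q\in\QQ(2)$.
\end{prop}

\begin{proof}
Let $\pi:\QQ(3)\to V$ be the quotient by the span of these composites. Let $\chi:Zinb(3)\to\kk$ be the coefficient of the order $123$ minus that of the order $132$. The map $\pi\otimes\chi$ is onto $V$.

Consider a composite of two binary operations of $\QQ\otimes Zinb$. If its top vertex has inputs $\{2,3\}$, it is killed by $\pi$. On each of the two other trees, the orders $123$ and $132$ induce the same orders at the vertices, so the composite is killed by $\chi$. These composites span the arity three part of a Koszul operad. Hence $V=0$.
\end{proof}

Theorem \ref{comparison} and these two propositions prove Theorem \ref{C}.

\subsection{The classical operads}

\begin{cor}
The conditions of Theorem \ref{comparison} hold for the operads of Lie algebras, of pre-Lie algebras, of post-Lie algebras, and of $m$ compatible Lie brackets. They also hold whenever $\PP^!$ is an aritywise tensor product of duals of these operads.

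They fail for every Koszul operad such that $\dim\PP(3)<2(\dim\PP(2))^2$. In particular, they fail for commutative, associative, Poisson, Leibniz, Zinbiel and dendriform algebras.
\end{cor}

\begin{proof}
For $m$ compatible Lie brackets, $\PP^!(n)$ is the symmetric power $S^{n-1}(\kk^m)$, and $\mathsf A(\PP^!)$ is a polynomial algebra. The case $m=1$ is $Lie$.

The dual of the post-Lie operad is the operad of commutative trialgebras \cite{V07}. In arity $n$, it has as a basis the nonempty subsets of $\{1,\dots,n\}$. Up to renumbering, $J\circ_iJ'$ is $(J\setminus\{i\})\cup J'$ if $i\in J$, and $J$ otherwise. In arity two, put $u=\{1\}$, $v=\{2\}$ and $z=\{1,2\}$. Then $uu=uv=uz$. The words in $v,z$ followed by a power of $u$ give each basis element exactly once. Hence
$$\mathsf A(\PP^!)=\kk\langle u,v,z\rangle/\big(u(v-u),\,u(z-u)\big).$$
In the generators $u$, $v-u$, $z-u$, this is a quadratic monomial algebra, so it is Koszul \cite{Pr}. The dual of the pre-Lie operad is spanned by the subsets with one element, and the same computation applies without $z$.

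The algebra $\mathsf A(\QQ\otimes\QQ')$ is the Segre product of $\mathsf A(\QQ)$ and $\mathsf A(\QQ')$, and a Segre product of Koszul algebras is Koszul \cite{BF}. So Proposition \ref{sufficient} applies in all the listed cases.

For the second part, put $e=\dim\PP(2)$. We have $\dim\PP(3)+\dim\PP^!(3)=3e^2$, and Proposition \ref{necessary} requires $\dim\PP^!(3)\leq e^2$. The pair $(e,\dim\PP(3))$ is $(1,1)$ for commutative algebras, $(4,30)$ for dendriform algebras, and $(2,6)$ in the four other cases.
\end{proof}

\begin{rem}
For $Com$ and $Ass$, no connected operad $\OO$ in vector spaces can take the place of $U\PP$. Suppose that $QH_*^\OO(V)\simeq\Tor_*^{\GP}(t,\LL(V))$, naturally in the vector space $V$ with zero operations. Then the homology of $B\OO(n)$ lies in degree $n-1$ and has dimension $n!\dim\PP^!(n)$. In particular $\dim\OO(2)=2e$, so $B\OO(n)$ has dimension $(2n-3)!!\,(2e)^{n-1}\leq n!\,(4e)^{n-1}$ in that degree. This forces $\dim\PP^!(n)\leq(4e)^{n-1}$, whereas $\dim\PP^!(n)\geq(n-1)!$.
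\end{rem}

Propositions \ref{sufficient} and \ref{necessary} do not decide every operad, and in general we have no criterion simpler than (iii). The last example shows that the condition in arity three is not sufficient.

\begin{exple}
Let $\PP$ be generated by two binary operations $a,b$ without symmetry, subject to
$$a(x,b(y,z))+b(y,b(z,x))+b(b(x,y),z)=0.$$
Order the monomials first by the number of occurrences of $a$. The six leading monomials $a(x,b(y,z))$ have no overlaps. By \cite{H,DK10}, $\PP$ is Koszul, and $\PP^!$ has dimensions $1,4,6,0,0,\dots$. The six permutations of the relation have linearly independent components on the tree whose top vertex has inputs $\{2,3\}$. Dually, $\PP^!(3)=\PP^!(2)\circ_2\PP^!(2)$.

If $\PP^!\otimes Zinb$ were Koszul, the compositional inverse $f$ of $g(x)=x-4x^2+6x^3$ would have nonnegative coefficients \cite{GK}. Since $g'>0$ on $\mathbb R$, the series $f$ continues analytically along the positive real axis. By Pringsheim's theorem it would be entire. Being injective, it would then be linear, which is absurd.
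\end{exple}

\end{document}
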